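# Reducibility of induced cuspidal representations and normalization of intertwining operators for $p$-adic classical groups: a short proof

Claude

*Autonomous unpublished manuscript*

Throughout, $F$ is a $p$-adic field and $G(n)$ is one of the groups $\mathrm{Sp}(2n)$, $\mathrm{SO}(2n+1)$, $\mathrm{O}(2n)$ over $F$, not necessarily split. Its identity component is $G^0(n)$. Let $\pi_0$ be an irreducible cuspidal representation of $G(n,F)$. (As usual, $\mathrm{GL}(1)$ counts as a proper parabolic subgroup of the split $\mathrm O(2)$, which therefore has no cuspidal representations.) For an irreducible unitary cuspidal representation $\rho_0$ of $\mathrm{GL}(c,F)$, form the induced representation $I(s)=\rho_0|\ |^s\times\pi_0$ of $G(n+c,F)$ and the standard intertwining operator

$$M(\rho_0\times\pi_0,s):\ \rho_0|\ |^s\times\pi_0\longrightarrow\rho_0^*|\ |^{-s}\times\pi_0 .$$

One wants to know where $I(s)$ reduces and how to normalize $M$. Shahidi [S$_2$] settled both questions for generic $\pi_0$. Mœglin [M] settled them for every $\pi_0$ that is a local component of an automorphic representation having a weak transfer to a linear group. We give a short proof of her results, under the same hypothesis.

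Let $k$ be a number field, $\mathbb A$ its ring of adèles and $v_0$ a place with $k_{v_0}=F$, and let $G(n)$ be defined over $k$. Put $\varepsilon=1$ for $\mathrm{Sp}(2n)$ and $\varepsilon=0$ otherwise. For $\sigma$ unitary cuspidal, local or global, the Speh module $\pi(\sigma,a)$ is the irreducible quotient of $\sigma|\ |^{(a-1)/2}\times\dots\times\sigma|\ |^{-(a-1)/2}$. The hypothesis is the existence of the following two objects.

**(A)** An irreducible representation $\tilde\pi$ of $\mathrm{GL}(2n+\varepsilon,\mathbb A)$ induced from a product of Speh modules.

**(B)** An irreducible square-integrable automorphic representation $\pi$ of $G^0(n,\mathbb A)$ such that $\pi_{v_0}$ is a component of $\pi_0|_{G^0(n,F)}$ and such that, for almost all $v$, the standard representation of the $L$-group sends the Satake parameter of $\pi_v$ to that of $\tilde\pi_v$.

In [M] the reducibility theorem is proved under a third assumption on $\tilde\pi_{v_0}$, called (C), (C′) or (C″), which can then be removed with a theorem of Silberger [Si$_2$]. We assume only (A) and (B).

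For $\sigma$ a unitary cuspidal representation of a linear group over $F$, call the cuspidal support of $\pi(\sigma,a)$ a *centred segment*. Let $\mathrm{St}(\sigma,a)$ be the discrete series with that support. The proposition below asserts that the cuspidal support of $\tilde\pi_{v_0}$ is a sum of centred segments, indexed by a multiset $E_0$ of pairs $(\sigma,a)$. Such a decomposition is unique, as one sees by removing a longest segment. Put

$$\tilde\pi_0^A=\mathop{\times}_{(\sigma,a)\in E_0}\pi(\sigma,a),\qquad \tilde\pi_0^L=\mathop{\times}_{(\sigma,a)\in E_0}\mathrm{St}(\sigma,a).$$

No two centred segments are linked, so these representations are irreducible [Z]. They are the ones so denoted in [M], and $\tilde\pi_0^A=\tilde\pi_{v_0}$ under (C). Define

$$\mathrm{Jord}_{\rho_0}(\pi_0)=\{a:(\rho_0,a)\in E_0\},\qquad \mathrm{Red}_{\rho_0}(\pi_0)=\{x\ge0: I(x)\text{ is reducible}\},$$

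the first being counted with multiplicity.

Call $\rho_0$ symplectic if $L(\rho_0,\wedge^2,s)$ has a pole at $0$, and orthogonal if $L(\rho_0,\mathrm{Sym}^2,s)$ does. The $L$-group ${}^LG$ is symplectic for $\mathrm{SO}(2n+1)$, and then we put $r=\mathrm{Sym}^2$. Otherwise it is orthogonal, and we put $r=\wedge^2$. Let $a_{\rho_0}$ be the largest element of $\mathrm{Jord}_{\rho_0}(\pi_0)$. When that set is empty, put

- $a_{\rho_0}=-1$ if $\rho_0$ has the same type as ${}^LG$;
- $a_{\rho_0}=0$ if it has the opposite type;
- $a_{\rho_0}=\infty$ if it has neither type.

**THEOREM 1.** *If $\rho_0$ is self-dual, then $a_{\rho_0}$ is finite and*

$$\mathrm{Red}_{\rho_0}(\pi_0)=\{(a_{\rho_0}+1)/2\}.$$

*If it is not, then $a_{\rho_0}=\infty$ and $\mathrm{Red}_{\rho_0}(\pi_0)$ is empty.*

**PROPOSITION.** *The cuspidal support of $\tilde\pi_{v_0}$ is a sum of centred segments. Each $\mathrm{Jord}_{\rho_0}(\pi_0)$ is multiplicity free, and contains $a-2$ whenever it contains $a>2$. It is empty unless $\rho_0$ is self-dual. Its elements are odd if $\rho_0$ has the type of ${}^LG$, and even if $\rho_0$ has the opposite type. The representations $\tilde\pi_0^A$ and $\tilde\pi_0^L$ depend on $\pi_0$ alone.*

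For $\bullet=A$ or $L$, set

$$r^\bullet(\rho_0,s)=\frac{L(\rho_0\times\tilde\pi_0^\bullet,s)\,L(\rho_0,r,2s)}{L(\rho_0\times\tilde\pi_0^\bullet,1+s)\,L(\rho_0,r,1+2s)},\qquad N^\bullet(\rho_0\times\pi_0,s)=\frac{M(\rho_0\times\pi_0,s)}{r^\bullet(\rho_0,s)}.$$

**THEOREM 2.** (i) *The scalar $M(\rho_0^*\times\pi_0,-s)M(\rho_0\times\pi_0,s)$ equals $r^\bullet(\rho_0^*,-s)\,r^\bullet(\rho_0,s)$ times an entire function without zeros. Equivalently, $N^\bullet(\rho_0^*\times\pi_0,-s)N^\bullet(\rho_0\times\pi_0,s)$ is entire without zeros.*

(ii) *Both $N^A$ and $N^L$ are holomorphic for $\mathrm{Re}\,s\ge0$, and $N^L$ has no zero there. The zeros of $N^A$ in this half-plane are simple. They are the points $(a-1)/2+iy$ with $y\in\mathbb R$, $a\in\mathrm{Jord}_{\rho_0|\ |^{iy}}(\pi_0)$ and $a>1$.*

The general plan comes from [S$_2$] and [M]: globalize $\rho_0$, and compare the functional equation of the intertwining operators with those of the $L$-functions. The proof is shortened at two points.

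First, nothing is computed at the places $v\ne v_0$. In [M], a character of finite order is built from a theorem of Chevalley, so that after twisting the other local operators and the local and global $L$-functions have no real poles. The zeros of the global $L$-functions must then be tracked through an argument with Eisenstein series. We use only that the local factors are rational in $q_v^{-s}$ at finite places and are made of Gamma functions at infinite places. Twisting by characters unramified at *every* finite place then isolates $v_0$ (§1).

Second, the divisor of the scalar in Theorem 2(i) is, up to an explicit term, the second difference of the multiplicity function of the cuspidal support of $\tilde\pi_{v_0}$. Its total mass and first moment therefore vanish, and this determines it (2.3). Uniqueness and half-integrality of the reducibility point come out of this one computation, as does the whole Proposition. It replaces the three successive analyses in §§2–4 of [M]. We do not need Silberger's uniqueness theorem, the unitary dual of $\mathrm{GL}(n)$, any bound towards the Ramanujan conjecture, the self-duality of $\tilde\pi$, or any information on zeros and poles of global $L$-functions.

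Other approaches are known. Zhang [Zh] assumes conjectures of Shahidi. Xu [X, §3] treats quasi-split groups, taking the product formula, the discreteness of the parameter and the $R$-groups from Arthur's classification. Gan and Lomelí [G-L], in positive characteristic, combine a formula for the Plancherel measure with a result of Silberger. That holomorphy of $M$ forbids gaps in $\mathrm{Jord}$ is already in [M] and [X]. The duality argument of Lemma 1 and the use of periodicity to discard places are familiar devices, and we claim no novelty for them taken separately. We do not revisit the application to Langlands parameters in [M, §6].

*Remark.* From (A) we use only that $\tilde\pi$ is a constituent of $\sigma_1\times\dots\times\sigma_l$ for some cuspidal automorphic representations $\sigma_i$, unitary or not. Fix such $\sigma_i$. Note also that $\pi$ is cuspidal, because $\pi_{v_0}$ is.

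## 1. Separating $v_0$ from the other places

For a finite place $v$, let $O_v$ be the ring of integers, $\varpi_v$ a uniformizer and $q_v$ the cardinality of the residue field. Let $\mathcal X$ be the group of unitary characters of $k^*\backslash\mathbb A^*$ that are unramified at all finite places and trivial on $k_{v_0}^*$. Their archimedean components are unrestricted.

**LEMMA 1.** *Let $T$ be a finite set of finite places other than $v_0$. The points $(\chi_v(\varpi_v))_{v\in T}$, for $\chi\in\mathcal X$, are dense in the torus $(S^1)^T$.*

The subgroup $K=k^*\prod_{v<\infty}O_v^*$ of $\mathbb A^*$ is closed, being the product of a discrete and a compact subgroup. It consists of idèles of norm $1$. The cosets $\varpi_{v_0}^jK$ have the discrete set of norms $q_{v_0}^{-j}$, so their union $H$ is closed too. By definition $\mathcal X$ is the dual of $\mathbb A^*/H$.

Suppose the image of $\mathcal X$ is not dense. Then some nontrivial character of the torus kills it. So there are integers $n_v$, not all zero, such that every $\chi\in\mathcal X$ kills $y=\prod_{v\in T}\varpi_v^{n_v}$. By Pontryagin duality $y\in H$. Write $y=\alpha h$ with $\alpha\in k^*$ and $h\in k_{v_0}^*\prod_{v<\infty} O_v^*$. At an archimedean place this reads $\alpha=1$. Hence $y_v$ is a unit for every $v\in T$, a contradiction. ∎

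**LEMMA 2.** *Let $S$ be a finite set of places containing $v_0$ and the archimedean places. For $v\in S$ and $\chi\in\mathcal X$, let $f_v(\chi,s)$ be a nonzero meromorphic function of $s$. Assume that:*

(a) *for $v$ finite, $f_v(\chi,s)=R_v(\chi_v(\varpi_v)q_v^{-s})$, where $R_v$ is a rational function independent of $\chi$;*

(b) *for $v$ archimedean, the zeros and poles of each $f_v(\chi,\cdot)$ lie in a horizontal strip;*

(c) *for every $\chi$, the product $\prod_{v\in S}f_v(\chi,s)$ has neither zeros nor poles.*

*Then $f_{v_0}$, which does not depend on $\chi$, has neither zeros nor poles.*

Fix $z\in\mathbb C$. Let $p$ be the residue characteristic of $v_0$, and let $T$ be the set of places of $S-\{v_0\}$ above $p$. Each $R_v$ has finitely many zeros and poles. So by Lemma 1 we can choose $\chi$ such that $f_v(\chi,\cdot)$ has order $0$ at $z$ for all $v\in T$. Put

$$z_j=z+\frac{2\pi i j}{\log p},\qquad j=1,2,\dots$$

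- If $v$ lies above $p$, then $f_v(\chi,\cdot)$ has period $2\pi i/\log p$, so its order at $z_j$ is its order at $z$.
- If $v$ is finite and not above $p$, the numbers $q_v^{-z_j}$ are pairwise distinct, since $\log q_v/\log p$ is irrational. So the order at $z_j$ is $0$ for large $j$.
- If $v$ is archimedean, the order at $z_j$ is $0$ for large $j$ by (b).

For large $j$, the order of the product at $z_j$ is therefore the order of $f_{v_0}$ at $z$. By (c) it is $0$. ∎

## 2. Determination of $\mathrm{Red}_{\rho_0}(\pi_0)$ and $\mathrm{Jord}_{\rho_0}(\pi_0)$

If $\Phi(s)$ is a meromorphic function or family of operators, $\mathrm{ord}\,\Phi$ denotes the function on $\mathbb R$ whose value at $x$ is the order of $\Phi$ at $s=x$, positive at zeros. We write $\delta_x$ for the characteristic function of $\{x\}$.

**2.1.** *Local preliminaries.* Write the space of $G(n+c)$ as $Y\oplus V\oplus Y'$, where $V$ is the space of $G(n)$ and $Y,Y'$ are isotropic and in duality. Let $P$ and $\bar P$ be the stabilizers of $Y$ and $Y'$. Let $J(s)$ be the standard operator from the representation induced from $P$ to the one induced from $\bar P$, and $\bar J(s)$ the operator in the other direction.

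Choose $w\in G(n+c,F)$ exchanging $Y$ and $Y'$ and acting on $V$ by $1$, or by $(-1)^c$ in the odd orthogonal case. Up to nonzero constants, translation by $w$ turns $J(s)$ and $\bar J(s)$ into $M(\rho_0\times\pi_0,s)$ and $M(\rho_0^*\times\pi_0,-s)$. So we may work with $J$ and $\bar J$. Their composite is a nonzero scalar function, and we put

$$j(s)=\bar J(s)J(s),\qquad d=\mathrm{ord}\,j .$$

For $x\in\mathbb R$, let $I^0(x)$ be the representation of $G^0(n+c,F)$ induced from $\tau_x=\rho_0|\ |^x\otimes\pi_{v_0}$. Call $x$ *singular* if $\tau_x$ is fixed by an element of $G^0(n+c,F)$ that normalizes the Levi subgroup without belonging to it. This forces $x=0$ and $\rho_0\simeq\rho_0^*$, and the converse holds when $G$ is connected.

For the connected group we use the following classical results of Harish-Chandra; see [Si$_1$, §5.4.2] and [W, IV.1–IV.3].

- **(H1)** $J$ and $\bar J$ have order $0$ at a nonsingular point, and order $0$ or $-1$ at a singular point.
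- **(H2)** For real $t$, the operator $\bar J(it)$ is the adjoint of $J(it)$.
- **(H3)** At a nonsingular point, $I^0(x)$ is reducible if and only if $j(x)=0$. At a singular point, it is reducible if and only if $j$ has no pole there.

(When $G^0(n+c)$ is the split $\mathrm{SO}(2)$, the operators are the identity and these statements are trivial.)

**LEMMA 3.** (i) *We have $\mathrm{ord}\,J=\frac12d(0)\,\delta_0$. Moreover $d(x)\ge0$ for $x\neq0$, and $d(0)\in\{0,-2\}$. If $\rho_0$ is not self-dual, then $d(0)=0$.*

(ii) *If $x\ne0$ or $\rho_0$ is not self-dual, $I(x)$ is reducible if and only if $d(x)>0$. If $\rho_0$ is self-dual, $I(0)$ is reducible if and only if $d(0)=0$.*

For connected $G$, (H2) gives $\|J(it)f\|^2=j(it)\|f\|^2$, so $d(0)$ is twice the order of $J$ at $0$. With (H1) this gives (i), and (ii) is (H3).

Now let $G=\mathrm O(2n)$. In each of the two cases below, $J$ and $\bar J$ are extended or induced from the operators for $G^0$. Hence $j$ and the orders are unchanged, and only (ii) needs proof.

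Suppose first that $n>0$ and that $\pi_0$ is irreducible on $\mathrm{SO}(2n,F)$. Then $I(x)$ restricts to $I^0(x)$, and $0$ is singular exactly when $\rho_0$ is self-dual. Since $\pi_0\not\simeq\pi_0\otimes\det$, the Jacquet modules of $I(x)$ and $I(x)\otimes\det$ along $P$ differ, so these representations are not isomorphic. By Clifford theory, $I(x)$ is irreducible if and only if $I^0(x)$ is. So (H3) gives (ii).

In the remaining case $I(x)$ is induced from $I^0(x)$. It is irreducible if and only if $I^0(x)$ is irreducible and not isomorphic to its conjugate under $\mathrm O(2n+2c,F)$. By [B-Z, Theorem 2.9], an irreducible $I^0(x)$ is isomorphic to this conjugate exactly when an element of determinant $-1$ fixes the cuspidal pair given by $\tau_x$. Modulo the connected Levi subgroup, the stabilizer of this pair is $\{1,w\}$ if $x=0$ and $\rho_0$ is self-dual, and is trivial otherwise. Also $\det w=(-1)^c$.

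So (ii) is again (H3), except when $x=0$, $\rho_0$ is self-dual and $c$ is odd. In that situation $I(0)$ is reducible. But $0$ is then nonsingular, so $d(0)=0$, as required. ∎

We also need three standard properties of local factors over $F$.

- **(L1)** For $\sigma$ cuspidal, unitary or not, $L(\rho_0\times\sigma^*,s)$ has no zeros. Its poles are simple, and occur at those $s$ for which $\rho_0|\ |^s\simeq\sigma$ [J-PS-S, §8].
- **(L2)** $L(\rho_0\times\rho_0,s)=L(\rho_0,\mathrm{Sym}^2,s)\,L(\rho_0,\wedge^2,s)$, and neither factor has zeros [S$_3$, §3].
- **(L3)** Up to entire functions without zeros,
$$\gamma(\rho_0\times\sigma^*,s)=\frac{L(\rho_0^*\times\sigma,1-s)}{L(\rho_0\times\sigma^*,s)},\qquad\gamma(\rho_0,r,s)=\frac{L(\rho_0^*,r,1-s)}{L(\rho_0,r,s)}.$$
The $\gamma$-factor of a pair is multiplicative over cuspidal supports ([J-PS-S, Theorem 3.1], [S$_2$, §7]).

By (L1) and (L2), a self-dual $\rho_0$ has exactly one of the two types, and any other $\rho_0$ has neither. Put $e=1$ if $\rho_0$ has the type opposite to that of ${}^LG$, and $e=0$ otherwise. Then

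$$\mathrm{ord}\,L(\rho_0,r,s)=\mathrm{ord}\,L(\rho_0^*,r,s)=-e\,\delta_0. \tag{1}$$

**2.2.** *The divisor of $j$.* Let $m(x)$ be the multiplicity of $\rho_0|\ |^x$ in the cuspidal support of $\tilde\pi_{v_0}$. This is a finitely supported function on $\mathbb R$.

**LEMMA 4.** *For every real $x$,*

$$d(x)=m(x+1)-2m(x)+m(x-1)+e\,(\delta_{1/2}+\delta_{-1/2}-2\delta_0)(x). \tag{2}$$

By [He, Appendice 1] there is a unitary cuspidal automorphic representation $\rho$ of $\mathrm{GL}(c,\mathbb A)$ with $\rho_{v_0}\simeq\rho_0$. Fix a nontrivial additive character of $k\backslash\mathbb A$, to be used in all $\gamma$-factors. Let $S$ be a finite set of places, containing $v_0$ and the archimedean places, outside which all the data are unramified and $\pi_v$ corresponds to $\tilde\pi_v$. Factors involving $\tilde\pi$ will mean the products of the corresponding factors for the $\sigma_i$.

For $v\in S$, let $j_v(s)$ be the scalar $\bar J_v(s)J_v(s)$ attached to $\rho_v\otimes\pi_v$. Thus $j_{v_0}=j$.

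The global operators satisfy $\bar J(s)J(s)=1$ [M-W, IV.1.10]. Apply this to a factorizable vector that is spherical outside $S$. By Langlands' unramified computation [L], the places outside $S$ contribute to $J(s)$ and to $\bar J(s)$, respectively, the scalars

$$\frac{L^S(\rho\times\tilde\pi^*,s)\,L^S(\rho,r,2s)}{L^S(\rho\times\tilde\pi^*,1+s)\,L^S(\rho,r,1+2s)}
\quad\text{and}\quad
\frac{L^S(\rho^*\times\tilde\pi,-s)\,L^S(\rho^*,r,-2s)}{L^S(\rho^*\times\tilde\pi,1-s)\,L^S(\rho^*,r,1-2s)} .$$

Here we are free to write $\tilde\pi$ or $\tilde\pi^*$, because the Satake parameters outside $S$ are self-dual.

The partial $L$-functions are meromorphic and satisfy

$$L^S(\rho\times\sigma_i^*,s)=L^S(\rho^*\times\sigma_i,1-s)\prod_{v\in S}\gamma(\rho_v\times\sigma_{i,v}^*,s),$$

$$L^S(\rho,r,s)=L^S(\rho^*,r,1-s)\prod_{v\in S}\gamma(\rho_v,r,s),$$

and likewise with all representations replaced by their duals. This is [S$_2$, Theorem 3.5]; the factors of pairs agree with those of [J-PS-S] by [S$_1$]. Pair each numerator of the two scalars above with the matching denominator of the other. We obtain

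$$\prod_{v\in S}j_v(s)\,\Gamma_v(s)=\text{a nonzero constant}, \tag{3}$$

where

$$\Gamma_v(s)=\gamma(\rho_v\times\tilde\pi_v^*,s)\,\gamma(\rho_v^*\times\tilde\pi_v,-s)\,\gamma(\rho_v,r,2s)\,\gamma(\rho_v^*,r,-2s).$$

For $\chi\in\mathcal X$, let $f_v(\chi,s)$ be the function $j_v\Gamma_v$ formed with $\rho\otimes\chi$ in place of $\rho$. We check the hypotheses of Lemma 2.

(a) At a finite place, $j_v$ and $\Gamma_v$ are rational in $q_v^{-s}$ ([W, IV.1.1], [S$_2$, Theorem 3.5]). Twisting by $\chi_v=|\ |^{it}$ replaces $s$ by $s+it$.

(b) At an archimedean place, the $\gamma$-factors are Artin factors [S$_2$, Theorem 3.5]. For any irreducible inducing representation, $j_v$ is a quotient of products of archimedean $L$-factors, up to a constant [A, Theorem 2.1 and §3]. So, up to an exponential, $f_v$ is a quotient of finite products of functions $\Gamma(\alpha s+\beta)$ with $\alpha$ real and nonzero. Its zeros and poles lie on finitely many horizontal lines.

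(c) Since $\chi$ is unramified at all finite places, (3) holds for $\rho\otimes\chi$ with the same set $S$.

Lemma 2 now gives $d=-\mathrm{ord}\,\Gamma_{v_0}$. By (L1), (L3) and (1), the four factors of $\Gamma_{v_0}$ have at $x$ the orders

$$m(x)-m(x-1),\qquad m(x)-m(x+1),\qquad e(\delta_0-\delta_{1/2})(x),\qquad e(\delta_0-\delta_{-1/2})(x).$$

Adding them gives (2). ∎

**2.3.** *Proof of Theorem 1 and of the Proposition.* A finitely supported function $u$ on $\mathbb R$ is determined by its transform $\hat u(\theta)=\sum_xu(x)\exp(ix\theta)$. In these terms (2) reads

$$\hat d(\theta)=(2\cos\theta-2)\,\hat m(\theta)+2\cos(e\theta/2)-2. \tag{4}$$

The right side vanishes at $\theta=0$ together with its derivative. Therefore

$$\sum_x d(x)=0,\qquad\sum_x x\,d(x)=0 .$$

By Lemma 3(i), $d\ge0$ away from $0$, and $d(0)$ is $0$ or $-2$. If $d(0)=0$, the first relation gives $d=0$. If $d(0)=-2$, it gives $d=\delta_x+\delta_y-2\delta_0$ with $x,y\neq0$, and the second relation gives $y=-x$. In both cases

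$$d=\delta_{s_0}+\delta_{-s_0}-2\delta_0 \tag{5}$$

for a unique $s_0\ge0$, and $s_0=0$ if $\rho_0$ is not self-dual. By Lemma 3(ii), $\mathrm{Red}_{\rho_0}(\pi_0)$ is $\{s_0\}$ if $\rho_0$ is self-dual, and is empty otherwise.

Substituting (5) in (4), we get

$$(2\cos\theta-2)\,\hat m(\theta)=2\cos(s_0\theta)-2\cos(e\theta/2). \tag{6}$$

At $\theta=2\pi$ this says $\cos(2\pi s_0)=(-1)^e$. Hence $s_0\in e/2+\mathbb Z_{\ge0}$.

For $a\ge1$, let $u_a$ be the characteristic function of $\{\frac{a-1}2,\frac{a-3}2,\dots,-\frac{a-1}2\}$. Then

$$(2\cos\theta-2)\,\hat u_a(\theta)=2\cos\tfrac{(a+1)\theta}2-2\cos\tfrac{(a-1)\theta}2 .$$

Sum this over $a=e+1,e+3,\dots,2s_0-1$, a range which is empty when $s_0=e/2$. The sum telescopes to the right side of (6). So $m$ is the sum of these $u_a$.

This holds for every $c$ and $\rho_0$, and each cuspidal representation of a linear group is uniquely of the form $\rho_0|\ |^x$. Hence the cuspidal support of $\tilde\pi_{v_0}$ is a sum of centred segments, and

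$$\mathrm{Jord}_{\rho_0}(\pi_0)=\{e+1,\ e+3,\ \dots,\ 2s_0-1\}. \tag{7}$$

Formula (7) shows that there are no multiplicities and no gaps, and it gives the parity. It does not involve the choice of $\tilde\pi$, because $s_0$ and $e$ depend only on $\pi_0$ and $\rho_0$.

If $\rho_0$ is not self-dual, then $s_0=e=0$, the set (7) is empty and $a_{\rho_0}=\infty$. If $\rho_0$ is self-dual, then $a_{\rho_0}=2s_0-1$. This is clear when (7) is nonempty. When it is empty, both sides equal $e-1$. ∎

## 3. The normalized operators

We prove Theorem 2. Replacing $\rho_0$ by $\rho_0|\ |^{iy}$ translates all the functions and operators involved by $iy$. It is therefore enough to compute orders at real points.

By [J-PS-S, §§8–9], the factor $L(\rho_0\times\tilde\pi_0^\bullet,s)$ is a product over $E_0$ of the factors

$$L(\rho_0\times\mathrm{St}(\sigma,a),s)=L\big(\rho_0\times\sigma,s+\tfrac{a-1}2\big)\qquad(\bullet=L),$$

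$$L(\rho_0\times\pi(\sigma,a),s)=\prod_{i=0}^{a-1}L\big(\rho_0\times\sigma,s+\tfrac{a-1}2-i\big)\qquad(\bullet=A).$$

Every $\sigma$ occurring in $E_0$ is unitary and self-dual. By (L1), only the pairs with $\sigma\simeq\rho_0$ contribute real poles. Letting $a$ run through (7) and using (1), we find

$$\mathrm{ord}\,r^L(\rho_0,s)=\sum_a\big(\delta_{-(a+1)/2}-\delta_{-(a-1)/2}\big)+e\,(\delta_{-1/2}-\delta_0)=\delta_{-s_0}-\delta_0, \tag{8}$$

$$\mathrm{ord}\,r^A(\rho_0,s)=\mathrm{ord}\,r^L(\rho_0,s)+\sum_a\big(\delta_{-(a-1)/2}-\delta_{(a-1)/2}\big). \tag{9}$$

The same formulas hold for $\rho_0^*$. Indeed, either $\rho_0^*\simeq\rho_0$, or all these orders vanish for both representations.

The sum in (9) is an odd function on $\mathbb R$. So for both choices of $\bullet$,

$$\mathrm{ord}\,\big(r^\bullet(\rho_0^*,-s)\,r^\bullet(\rho_0,s)\big)=\delta_{s_0}+\delta_{-s_0}-2\delta_0 .$$

By (5) this is $d$, which proves (i).

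By Lemma 3(i) and (5), $\mathrm{ord}\,M(\rho_0\times\pi_0,s)$ is $-\delta_0$ if $s_0>0$, and is zero if $s_0=0$. On $[0,\infty)$ this agrees with (8). Hence $N^L$ has order $0$ at every $x\ge0$. By (9), the order of $N^A$ on $[0,\infty)$ is then

$$\sum_{a\in\mathrm{Jord}_{\rho_0}(\pi_0),\ a>1}\delta_{(a-1)/2}.$$

This proves (ii). ∎
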